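\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,bbm,enumitem}
\usepackage{hyperref}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
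\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{Cohomology of small Yangians of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the cohomology of the small (restricted) Yangian of $\fsl_n$, and of
the first Frobenius kernel of the arc group $SL_n[[t]]$, in every characteristic
$p\nmid n$. It vanishes in odd degrees, and its Poincar\'e series is given by a
sum over ribbon tableaux. The cohomology ring of the Frobenius kernel is the
associated graded ring of the cohomology of the Yangian. We show that it is also
a flat degeneration of the ring of functions on connections with zero
$p$-curvature on the formal disc. It follows that, after regrading, its
character is that of the simple affine vertex algebra of $\fsl_n$ at level
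$-n+n/p$. The main tool is a matrix model, which turns the problem into a
computation for general linear groups of large rank.
\end{abstract}

\maketitle

\section{Introduction}

One of the central results of modular Lie theory is the computation of the
cohomology of the first Frobenius kernel $G_1$ of a simple algebraic group $G$.
Friedlander--Parshall \cite{FP86} and Andersen--Jantzen \cite{AJ84} showed that
it vanishes in odd degrees and is the coordinate ring of the nilpotent cone,
provided that $p$ exceeds the Coxeter number. Ginzburg--Kumar \cite{GK93} proved
the same for the small quantum group. These theorems are the starting point of
the geometric approach to representations in both settings.

The corresponding theory for Yangians is recent. Brundan--Topley \cite{BT18}
described the $p$-center in type $A$, and Goodwin--Topley \cite{GT21} introduced
restricted Yangians. Chang--Hu--Hu \cite{CHH26a} proposed to develop a theory of
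Frobenius kernels for Yangians. They constructed the positive small Yangian from
an integral form and realized it as a shuffle algebra. In \cite{CHH26b} they
identified the whole small Yangian with the restricted Yangian, for classical
types and $p>3$, and classified its finite dimensional simple modules.

To our knowledge, the cohomology of the small Yangian has not been computed,
even for $\fsl_2$. The same holds for its classical limit, the first Frobenius
kernel $K_1$ of the arc group $K=G[[t]]$. General theory \cite{SFB97} describes
the spectrum of the even cohomology of $K_1$ as a topological space; see
\cite{CT23} for support varieties of truncated current algebras. This does not
determine the cohomology groups. The arguments of \cite{FP86,AJ84,GK93} do not
apply either. They need $p$ to exceed the height of every root, and an affine
root system has roots of all heights.

We solve this problem in type $A$. Let $\kk$ be algebraically closed of
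characteristic $p\nmid n$, let $G=SL_n$, and let $y$ be the restricted Yangian of
$\fg=\fsl_n$. The primes $p<n$, including $p=2$, are allowed. We prove that
\[
 H^{\rm odd}(y,\kk)=0,\qquad H^{\rm odd}(K_1,\kk)=0,\qquad
 \gr H^*(y,\kk)\cong H^*(K_1,\kk),
\]
and that only loop degrees divisible by $p$ occur. Let $A^i_m$ be the part of
$H^{2i}(K_1,\kk)$ of loop degree $pm$. We give a combinatorial formula for the
character of every $A^i_m$ (cf. Theorem \ref{thm:poincare}).

We next describe the multiplication. Let $\cD$ be the scheme of connections
$\partial_t-a(t)$, $a(t)\in\fg[[t]]$, with zero $p$-curvature. We construct a
filtration on the Frobenius twist of $\kk[\cD]$ and an isomorphism of rings
\[
 H^*(K_1,\kk)\cong\gr\kk[\cD]^{(1)}.
\]
As a consequence (cf. Theorem \ref{maintheorem}),
\begin{equation}\label{eq:KW}
 \sum_{i,m\geq0}q^{i+m}\ch A^i_m
 =\prod_{m\geq1,\ p\nmid m}\frac1{(1-q^m)^{n-1}\prod_{a\neq b}(1-q^mx_a/x_b)}.
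\end{equation}
By Kac--Wakimoto \cite{KW17}, the right hand side is the character of the simple
affine vertex algebra $L_{-n+n/p}(\fsl_n)$ over $\mathbb C$. The naive analogue
of the finite type theorem is false: for $p>n$ the cohomology is not generated by
the coordinates of $\fg[[t]]$ (cf. Corollary \ref{cor:notgenerated}).

The proof expresses $H^*(K_1,\kk)$ through the Jordan type of one nilpotent
operator on a polynomial ring. For this we use the $p$-complexes of Troesch
\cite{Tro05}, in the way that Touz\'e \cite{Tou12} uses them for polynomial
functors. The key step is to approximate this ring by modules of covariants of a
$j\times j$ matrix, with $j\to\infty$. The loop variable $t$ is replaced by the
matrix, and the Cauchy filtration then makes the Jordan type computable.

Several ingredients have precedents. The rings of minors in Section
\ref{sec:model} were studied in characteristic zero by Feigin--Makedonskyi
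\cite{FM20}. Our Cauchy filtration is a modular counterpart of the
decomposition of the spin Calogero--Sutherland model by Takemura--Uglov
\cite{TU96}, and a related matrix model appears in \cite{DTT16}. The
combinatorics is that of ribbon tableaux \cite{LLT97,LT00}. Cores and quotients
were applied to extensions of Frobenius twists by Cha\l upnik \cite{Cha09}.

The matrix model is special to type $A$, and we do not treat other types. We
also do not give generators and relations, and we determine the ring
$H^*(y,\kk)$ only through its associated graded ring.

Here is the plan of the paper:
\begin{itemize}[leftmargin=0.5cm]
\item Section \ref{sec:prelim} recalls restricted Yangians, $p$-complexes and
good filtrations, and introduces the paths that index the cohomology.
\item Section \ref{sec:model} constructs a $p$-complex $B$ that computes
$H^*(K_1,\kk)$, and compares it with modules of covariants.
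\item Section \ref{sec:jordan} finds the Jordan type of these modules. This
gives the vanishing theorem and the Poincar\'e series for $K_1$.
\item Section \ref{sec:ring} relates the cohomology ring to connections, passes
to the Yangian, and states the main theorem.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq2$, $p\nmid n$, $G=SL_n$, $\fg=\fsl_n$ and
$\NN=\{0,1,\dots\}$. The diagonal torus $T\subset GL_n$ acts on $G$ by
conjugation, and $x_1,\dots,x_n$ are its standard characters.

\subsection{The restricted Yangian and the Frobenius kernel}

Let $Y(\fg)$ be the modular Yangian of $\fg$, denoted $SY_n$ in \cite{BT18}.
It carries the loop filtration and an augmentation that kills the generators.
We use the following results of \cite[Section 6]{BT18}. First,
$\gr Y(\fg)=U(\fg[t])$. Second, the $p$-center $Z_p\subset Y(\fg)$ is a central
subalgebra, and $\gr Z_p$ is the $p$-center of $U(\fg[t])$.

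The \emph{restricted Yangian} $y$ is the quotient of $Y(\fg)$ by the ideal
generated by the augmentation ideal of $Z_p$. For $p>3$ it is the small Yangian
of \cite{CHH26b}. The $p$-restricted PBW monomials form a basis of $U(\fg[t])$
over its $p$-center. Their lifts therefore form a basis of $Y(\fg)$ over $Z_p$,
compatibly with the filtration. Hence
\begin{equation}\label{eq:gry}
 \gr y\cong u(\fg[t]),
\end{equation}
where $u(\fg[t])$ is the restricted enveloping algebra. We write
$H^*(y,\kk)=\Ext^*_y(\kk,\kk)$.

For a commutative $\kk$-algebra $R$, let $K_1(R)$ be the group of all
$X\in SL_n(R[[t]])$ such that every coefficient of every entry of $X-1$ has
zero $p$-th power. Then $\kk[K_1]$ is the graded dual of $u(\fg[t])$. The ring
$H^*(K_1,\kk)=\bigoplus_dH^*(K_1,\kk)_d$, graded by loop degree $d$, is the
graded $\Ext$ algebra of $u(\fg[t])$. We put
\[
 A^i_m=H^{2i}(K_1,\kk)_{pm},\qquad A=\bigoplus_{i,m}A^i_m.
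\]
The $T$-weights of $A$ will turn out to be divisible by $p$. We write
$\ch A^i_m$ for the character with all weights divided by $p$.

\subsection{$p$-complexes}\label{subsec:pcomplex}

A \emph{$p$-complex} is a graded module $M=\bigoplus M^a$ over the Hopf algebra
$\sR=\kk[\delta]/(\delta^p)$, where $\delta$ is primitive of degree $1$. Our
$p$-complexes have finite dimensional graded pieces, possibly after fixing an
auxiliary degree preserved by $\delta$. They are direct sums of Jordan blocks.
Free modules are injective, and the tensor product of a free module with any
module is free.

Let $\kk\langle c\rangle$ be the trivial module in degree $c$. The stable
category of finite dimensional $p$-complexes is the quotient of their bounded
derived category by the perfect complexes \cite{Ric89}. In it we have
\begin{equation}\label{eq:shift}
 \kk\langle c\rangle[-2]\cong\kk\langle c+p\rangle.
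\end{equation}
Two modules are stably isomorphic exactly when they have the same non-free
Jordan blocks.

\begin{Definition}
A $p$-complex $M$ is \emph{even} if it is a direct sum of a free module and of
modules $\kk\langle pi\rangle$, $i\in\ZZ$. We put
$\cH(M)=\ker\delta/\im\delta^{p-1}$.
\end{Definition}

If $M$ is even, then $\cH(M)$ is the sum of its trivial blocks. Duals, summands
and tensor products of even modules are even, and $\cH$ commutes with these
operations. An extension of even modules is even, and $\cH$ is additive on it,
because $\Ext^1(\kk\langle a\rangle,\kk\langle b\rangle)=0$ for $b\neq a+1$.
The number of blocks with given endpoints is determined by the ranks of the
powers of $\delta$ in a bounded range of degrees.

The \emph{contraction} of $M$ is the ordinary complex
\[
 \cdots\longrightarrow M^{pi}\xrightarrow{\ \delta\ }M^{pi+1}
 \xrightarrow{\ \delta^{p-1}\ }M^{p(i+1)}\longrightarrow\cdots,
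\]
with $M^{pi}$ in position $2i$. It is exact when $M$ is free. The next lemma is
due to Troesch \cite{Tro05}; we include a short proof.

\begin{Lemma}\label{lem:troesch}
Let $V=\kk[v_0,\dots,v_{p-1}]$, with the derivation $\delta v_i=v_{i+1}$,
$\delta v_{p-1}=0$, and $\deg v_i=\deg v_0+i$. Then $V$ is the direct sum of
$\kk[v_0^p]$ and a free module. Moreover, $V/(v_0^p)$ is the direct sum of $\kk$
and a free module.
\end{Lemma}

\begin{proof}
Let $F$ be the span of the $v_i$. For $0<c<p$, the modules $S^cF$ and
$\Lambda^cF$ are summands of $F^{\otimes c}$, hence free. For $d\geq p$ the
Koszul complex
\[
 0\to\Lambda^pF\otimes S^{d-p}F\to\cdots\to F\otimes S^{d-1}F\to S^dF\to0
\]
is exact, with free middle terms. So $S^dF$ is stably a shift of $S^{d-p}F$. By
induction, $S^dF$ is free if $p\nmid d$, and has exactly one non-free block if
$p\mid d$. In the latter case $v_0^d$ is killed by $\delta$ and spans the lowest
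degree, so it spans that block. Finally, multiplication by $v_0^p$ is injective
on the free module $V/\kk[v_0^p]$. Its cokernel $V/(\kk+(v_0^p))$ is therefore
free.
\end{proof}

We write $S=\kk[s]/(s^p)$, with $\deg s=-1$ and $\delta=\partial_s$. It is free
of rank one. Thus $\Lambda^cS$ is free for $0<c<p$, and
$\Lambda^pS=\kk\langle-p(p-1)/2\rangle$.

\subsection{Good filtrations}\label{subsec:good}

Let $E=\kk^j$ and $\sG=GL(E)$, with the Borel subgroup $\sB$ of lower triangular
matrices. Let $\Delta(\lambda)$ and $\nabla(\lambda)$ be the Weyl and dual Weyl
modules. We use the following facts; see \cite[II.4 and II.5.4]{Jan03} for
(G1)--(G3) and \cite{ABW82} for (G4).

\begin{enumerate}[label=(G\arabic*),leftmargin=1.2cm]
\item For dominant weights, $\RInd_\sB^\sG\kk_\lambda=\nabla(\lambda)$, and
$\RHom_\sG(\Delta(\mu),\nabla(\lambda))$ is $\kk$ if $\lambda=\mu$ and zero
otherwise. The total cohomology of $\sB$ in a finite dimensional module is
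finite dimensional.
\item Tensor products of modules with good filtrations have good filtrations.
A module $M$ with a good filtration has a filtration stable under
$\End_\sG(M)$, with sections
$\nabla(\kappa)\otimes\Hom_\sG(\Delta(\kappa),M)$.
\item Let $\alpha$ be a simple root and $c=\langle\chi+\rho,\alpha^\vee\rangle$.
If $c=0$, then $\RInd_\sB^\sG\kk_\chi=0$. If $-p<c<0$, then
$\RInd_\sB^\sG\kk_\chi\cong\RInd_\sB^\sG\kk_{s_\alpha\cdot\chi}[-1]$.
\item The degree $d$ part of $\kk[\End E]$ has a filtration with sections
$\nabla(\lambda)\otimes\Delta(\lambda)^*$, one for each partition $\lambda$ of
$d$ with at most $j$ parts.
\end{enumerate}

\subsection{Paths}\label{subsec:paths}

We encode a partition $\lambda$ with at most $j$ parts by the set
$b(\lambda)=\{\lambda_c+j-c\mid1\leq c\leq j\}\subset\NN$.

A \emph{step} $b\to b'$ between $j$-element subsets of $\NN$ is a subset
$I\subset b$ such that $b'$ is the disjoint union of $b\setminus I$ and $I+p$.
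There is at most one step from $b$ to $b'$, because
\[
 \sum_{u\in b'}z^u-\sum_{u\in b}z^u=(z^p-1)\sum_{u\in I}z^u.
\]
The \emph{length} of the step is
\[
 \ell(b\to b')=\#\{(u,v)\in I\times(b\setminus I)\mid u<v<u+p\}.
\]
This is the number of inversions of the bijection $b\to b'$ that adds $p$ to the
elements of $I$. Up to transposition and normalization, steps are the ribbon
strips of \cite{LLT97}, and $\ell$ is their spin.

\begin{Definition}
For $r\geq1$ and $j=pr$, let $\cP_r$ be the set of sequences of steps
\[
 \gamma=(b^0\to b^1\to\cdots\to b^n),\qquad b^n=b^0+n.
\]
Let $I_1,\dots,I_n$ be the steps of $\gamma$, let $\ell(\gamma)$ be the sum of
their lengths, and write $b^0=b(\lambda)$. We put
\[
 i(\gamma)=\frac{nr(p-1)-\ell(\gamma)}2,\qquad m(\gamma)=\frac{|\lambda|}p,
 \qquad x^\gamma=\prod_{a=1}^nx_a^{|I_a|-r},
\]
and
\[
 \Pi_r=\sum_{\gamma\in\cP_r}\tau^{i(\gamma)}q^{m(\gamma)}x^\gamma.
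\]
\end{Definition}

Comparing the sums of the elements of $b^0$ and $b^n$ gives $\sum_a|I_a|=nr$.
The next lemma is the source of the vanishing theorem.

\begin{Lemma}\label{lem:parity}
For $\gamma\in\cP_r$, the numbers $i(\gamma)$ and $m(\gamma)$ are integers.
\end{Lemma}

\begin{proof}
Compose the bijections attached to the steps, and then subtract $n$. This gives
a permutation $w$ of $b^0$ with sign $(-1)^{\ell(\gamma)}$. Each step preserves
residues modulo $p$ and preserves the order within each residue class. So $w$
maps the elements of residue $c$ onto those of residue $c-n$, in increasing
order. Since $p\nmid n$, every residue occurs $r$ times in $b^0$, and $w$ is a
product of $r$ disjoint $p$-cycles. Hence $\ell(\gamma)\equiv r(p-1)$ and
\[
 nr(p-1)-\ell(\gamma)\equiv(n-1)r(p-1)\equiv0\pmod2,
\]
where we use that $n$ is odd if $p=2$. Every residue also occurs $r$ times in
$b(\emptyset)$. Therefore
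$|\lambda|=\sum_{u\in b^0}u-\sum_{u\in b(\emptyset)}u$ is divisible by $p$.
\end{proof}

For example, let $n=2$, $r=1$ and $b^0=\{0,\dots,p-1\}$. The elements $0$ and
$1$ must each move once. The four resulting paths contribute
$1+\tau(x_1/x_2+1+x_2/x_1)$ to $\Pi_1$.

\section{A matrix model for the cohomology}\label{sec:model}

\subsection{The $p$-complex $B$}

We consider matrices
\[
 X(s,t)=\sum_{i=0}^{p-1}X_i(t)s^i
\]
with entries in $(R\otimes S)[[t]]$. As a function of $X$, the coefficient of
$s^it^d$ in an entry has \emph{$s$-degree} $i$ and \emph{loop degree} $d$. The
rule $\delta X=\partial_sX$ defines a derivation of the ring of such functions.
It raises the $s$-degree by one, preserves the loop degree, and satisfies
$\delta^p=0$. Until Section \ref{sec:ring}, $p$-complexes of functions are
graded by $s$-degree.

Let $\Omega$ be the coordinate ring of the scheme
\[
 \{X(s,t)\mid\det X=1,\ X_0(t)\in K_1\}.
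\]
The derivation $\delta$ acts on $\Omega$ and commutes with left translation by
$K_1$. Write $X=X_0Y$. Then $\Omega=\kk[K_1]\otimes B$, where $B=\Omega^{K_1}$
is the coordinate ring of
\[
 \{Y(s,t)\mid\det Y=1,\ Y_0(t)=1\}.
\]
Since $\delta X_0=X_1$, the action of $\delta$ on $B$ is given by
\begin{equation}\label{eq:deltaY}
 \delta Y=\partial_sY-Y_1Y.
\end{equation}

\begin{Proposition}\label{prop:resolution}
The contraction of $B$ computes $H^*(K_1,\kk)$, compatibly with the loop degree
and the action of $GL_n$ by conjugation. The resulting isomorphism
$\bigoplus_i\cH(B)^{pi}\cong\bigoplus_iH^{2i}(K_1,\kk)$ is multiplicative.
\end{Proposition}

\begin{proof}
The equation $\det X=1$ determines the $(n,n)$ entry of $X$ from the others,
since the complementary minor is invertible. Take the coefficients of the other
entries of $X-1$ as coordinates. After rescaling them, $\Omega$ is a tensor
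product of copies of the ring $V/(v_0^p)$ of Lemma \ref{lem:troesch}, with
finitely many copies for each loop degree. Hence $\Omega$ is the direct sum of
$\kk$ and a free module, and its contraction is a resolution of $\kk$. Its terms
$\kk[K_1]\otimes B^a$ are injective $K_1$-modules. Taking invariants proves the
first assertion.

Let $f\in B^{pi}$ with $\delta f=0$. Multiplication by $f$ is a $K_1$-equivariant
chain map of degree $2i$ on this resolution, and it sends $1$ to $f$. The Yoneda
product is the composition of such chain maps, so it is the product of $B$.
\end{proof}

\subsection{Pl\"ucker coordinates}

Now let $X(s,t)$ be a generic $n\times n$ matrix, and let $\cO$ be the
polynomial ring in its coefficients. Put
\[
 \det X_0(t)=\sum_{m\geq0}d_mt^m,\qquad \widetilde Y=X_0^{-1}X.
\]
Let $C\subset\cO[d_0^{-1}]$ be generated by the coefficients of
$\widetilde Y-1$ and the ratios $d_m/d_0$, $m\geq1$. These generators are
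algebraically independent. There are $n^2$ of them in each bidegree $(i,d)$ with
$1\leq i\leq p-1$ and $d\geq0$, and one in each bidegree $(0,d)$ with $d\geq1$.
The torus $T$ acts by right multiplication on $X$, hence by conjugation on
$\widetilde Y$.

\begin{Lemma}\label{lem:split}
The ring $C$ is $\delta$-stable, and $C\cong B\otimes C'$ as a $p$-complex. Here
$C'$ is even, and $\cH(C')=\kk[(d_m/d_0)^p\mid m\geq1]$.
\end{Lemma}

\begin{proof}
Since $p\nmid n$, the series $\det\widetilde Y$ has a unique $n$-th root $g$
with $g(0,t)=1$. Put $Y=\widetilde Y/g$. Both $\widetilde Y$ and $g$ satisfy
equations of the form \eqref{eq:deltaY}, and hence so does $Y$.

Write $\det X=\sum f_{im}s^it^m$, so that $f_{0m}=d_m$. Let $C'$ be generated by
the ratios $f_{im}/d_0$. The pair $(Y,\det X/d_0)$ and the pair
$(\widetilde Y,\det X_0/d_0)$ determine each other, so $C=B\otimes C'$.

The $f_{im}$ are algebraically independent, and $\delta f_{im}=(i+1)f_{i+1,m}$.
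The ring $C'$ is the increasing union over $r$ of the spaces $d_0^{-pr}Q_{pr}$,
where $Q_{pr}$ consists of the forms of degree $pr$ in the $f_{im}$. This union
stabilizes in each bidegree. By Lemma \ref{lem:troesch}, $Q_{pr}$ is even, and
$\cH(Q_{pr})$ consists of the forms of degree $r$ in the $d_m^p$.
\end{proof}

Consider the $n\times np$ matrix $(X_0(t)|\cdots|X_{p-1}(t))$. Its rows are
vectors in $W[[t]]$, where
\[
 W=\kk^n\otimes S.
\]
Let $P_j\subset\cO$ be spanned by the products of $j$ coefficients of its
maximal minors. Each maximal minor is $\det X_0$ times a minor of
$(1|\widetilde Y_1|\cdots|\widetilde Y_{p-1})$. Conversely, by Cramer's rule,
each entry of $\widetilde Y_i$ is, up to sign, a maximal minor divided by
$\det X_0$. Therefore
\begin{equation}\label{eq:union}
 C=\bigcup_{j\geq0}d_0^{-j}P_j.
\end{equation}
This union is increasing, and it stabilizes in each bidegree.

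\subsection{Modules of covariants}

With $E=\kk^j$ and $\sG=GL(E)$, define
\begin{equation}\label{eq:N}
 N_j=\bigl(\kk[\End E]\otimes\Lambda(E\otimes W)\otimes{\det}^{-n}\bigr)^\sG.
\end{equation}
The center of $\sG$ forces the exterior degree to be $nj$. Let $N_{j,d}$ be the
part of degree $d$ in the matrix $Z\in\End E$. It is a finite dimensional
$GL(W)$-module, and in particular a $p$-complex with an action of $T$. Put
$N_j^*=\bigoplus_dN_{j,d}^*$, with $N_{j,d}^*$ in loop degree $d$.

\begin{Proposition}\label{prop:matrixmodel}
For $j=pr$ there is a map of bigraded $p$-complexes $N_j^*\to C$, which is
$T$-equivariant up to a twist by $(x_1\cdots x_n)^{\pm j}$. In any given
bidegree it is an isomorphism for all sufficiently large $r$.
\end{Proposition}

\begin{proof}
Substitute $Z$ for $t$ in the rows of $X$. Each row becomes a linear map
$E\to E\otimes W$, so we obtain $X(Z)\colon E^{\oplus n}\to E\otimes W$. Its top
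exterior power is an element of $\Lambda^{nj}(E\otimes W)\otimes\det^{-n}$ that
depends $\sG$-equivariantly on $Z$. The part of degree $d$ in $Z$ lies in
$N_{j,d}\otimes\cO$. It defines a $GL(W)$-equivariant map
\[
 \theta\colon N_j^*\longrightarrow\cO
\]
that preserves the loop degree. In particular $\theta$ commutes with $\delta$,
once the sign of $\delta$ on the dual module is chosen suitably.

We claim that the image of $\theta$ is $P_j$. Diagonalizable matrices are dense,
so a covariant is determined by its values at
$Z=\operatorname{diag}(z_1,\dots,z_j)$. The coefficients of these values
therefore span $N_j^*$. For such $Z$,
\[
 \Lambda^{nj}X(Z)=\pm\,\Lambda^nX(z_1)\otimes\cdots\otimes\Lambda^nX(z_j)
 \in(\Lambda^nW)^{\otimes j}.
\]
The coefficients of this expression are the products that span $P_j$, which
proves the claim.

Since $p\mid j$, we have $\delta(d_0^j)=0$. So $d_0^{-j}\theta$ is a map of
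$p$-complexes $N_j^*\to C$. By \eqref{eq:union} it is surjective in a given
bidegree for large $r$. It remains to prove that $\dim N_j^*\leq\dim C$ in every
bidegree.

By (G2) and (G4), each bigraded piece of the $\sG$-module in \eqref{eq:N} has a
good filtration. By (G1), the dimension of its invariants depends only on its
character, so we may compute it over $\mathbb C$. Write $W=U\oplus U'$, where
$U$ is the $n$-dimensional part of degree zero. As $\sG$-modules,
\[
 \Lambda(E\otimes U)\otimes{\det}^{-n}\cong\Lambda(E^*\otimes U^*).
\]
Thus $N_j$ is the space of invariants in the supercommutative algebra
\[
 \mathbb C[\End E]\otimes\Lambda(E^*\otimes U^*\oplus E\otimes U').
\]
This algebra is generated by a matrix $Z$, odd covectors $\psi^*$ indexed by a
basis of $U^*$, and odd vectors $\psi$ indexed by a basis of $U'$. By the first
fundamental theorem \cite{Pro76}, its invariants are generated by the commuting
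elements
\[
 \tr Z^d\quad(d\geq1),\qquad\langle\psi^*,Z^d\psi\rangle\quad(d\geq0).
\]
Up to the sign of the $s$-degree, these elements have the same bidegrees as the
free generators of $C$, with the same multiplicities. This gives the required
inequality.
\end{proof}

\section{Jordan types and the Poincar\'e series}\label{sec:jordan}

For partitions $\mu,\nu$ with at most $j$ parts and a vector space $W'$, put
\[
 L_{\mu/\nu}(W')=
 \Hom_\sG\bigl(\Delta(\mu),\nabla(\nu)\otimes\Lambda(E\otimes W')\bigr).
\]
This is a $GL(W')$-module.

\subsection{A single step}

\begin{Proposition}\label{prop:onestep}
If there is no step $b(\nu)\to b(\mu)$, then $L_{\mu/\nu}(S)$ is free. If there
is such a step $I$, of length $\ell$, then in the stable category
\[
 L_{\mu/\nu}(S)\cong\kk\bigl\langle-|I|p(p-1)/2\bigr\rangle[-\ell].
\]
\end{Proposition}

\begin{proof}
Put $M=\Lambda(E\otimes S)$. The module $\nabla(\nu)\otimes M$ has a good
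filtration. By (G1), the tensor identity and Frobenius reciprocity,
\[
 L_{\mu/\nu}(S)\cong\RHom_\sB(\Delta(\mu),\kk_\nu\otimes M)
\]
in the derived category of $p$-complexes. Filter $M$ by $\sB$-submodules that
are sums of weight spaces. This filtration is $\delta$-stable, and its sections
are $\kk_c\otimes M_c$, where
\[
 M_c=\Lambda^{c_1}S\otimes\cdots\otimes\Lambda^{c_j}S,\qquad 0\leq c_a\leq p.
\]
Hence $L_{\mu/\nu}(S)$ is an iterated extension of the complexes
\begin{equation}\label{eq:section}
 \RHom_\sG\bigl(\Delta(\mu),\RInd_\sB^\sG\kk_{\nu+c}\bigr)\otimes M_c.
\end{equation}
The first factor has finite dimensional total cohomology, and $\delta$ acts only
on the second. If $0<c_a<p$ for some $a$, then $M_c$ is free, and
\eqref{eq:section} vanishes in the stable category.

The remaining $c$ have all entries in $\{0,p\}$, so they correspond to subsets
$I\subset b(\nu)$. For them $M_c=\kk\langle-|I|p(p-1)/2\rangle$. Take
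$\rho=(j-1,\dots,0)$. The sequence $\nu+c+\rho$ is obtained from the strictly
decreasing sequence $\nu+\rho$ by adding $p$ to the entries in $I$. So whenever
an entry is smaller than a later entry, the two differ by less than $p$.

Sort the sequence by exchanging adjacent entries that are in increasing order.
Each exchange preserves the property just stated and removes one inversion. By
(G3), each exchange shifts $\RInd_\sB^\sG$ by $[-1]$. If the sorted sequence has
a repeated entry, then $\RInd_\sB^\sG\kk_{\nu+c}=0$. Otherwise $I$ is a step
$b(\nu)\to b(\kappa)$ of some length $\ell$, and
\[
 \RInd_\sB^\sG\kk_{\nu+c}\cong\nabla(\kappa)[-\ell].
\]
By (G1), the complex \eqref{eq:section} is then zero unless $\kappa=\mu$. There
is at most one step from $b(\nu)$ to $b(\mu)$. So at most one of the complexes
\eqref{eq:section} is stably nonzero, and it has the stated form.
\end{proof}

\subsection{The Jordan type of $N_j$}

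\begin{Proposition}\label{prop:Neven}
Let $j=pr$. Every $N_{j,d}$ is even. Its trivial blocks are indexed by the paths
$\gamma\in\cP_r$ with $pm(\gamma)=d$. The block of $\gamma$ has degree
$-p\,i(\gamma)$ and $T$-weight $(p|I_1|,\dots,p|I_n|)$.
\end{Proposition}

\begin{proof}
Write $\lambda+n=(\lambda_1+n,\dots,\lambda_j+n)$. Taking invariants is exact on
modules with good filtrations. So by (G2) and (G4), $N_{j,d}$ has a
$GL(W)$-stable filtration with sections
\[
 L_{(\lambda+n)/\lambda}(W),\qquad|\lambda|=d.
\]

Suppose that $W=W'\oplus W''$. Apply (G2) to
$\nabla(\nu)\otimes\Lambda(E\otimes W')$, tensor with $\Lambda(E\otimes W'')$,
and apply $\Hom_\sG(\Delta(\mu),-)$. This gives a
$GL(W')\times GL(W'')$-stable filtration of $L_{\mu/\nu}(W)$ with sections
$L_{\kappa/\nu}(W')\otimes L_{\mu/\kappa}(W'')$.

We use this repeatedly for $W=S^{\oplus n}$. We obtain a filtration of $N_{j,d}$
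by $T$-stable $p$-complexes, with sections
\begin{equation}\label{eq:product}
 L_{\lambda^1/\lambda^0}(S)\otimes\cdots\otimes L_{\lambda^n/\lambda^{n-1}}(S),
 \qquad|\lambda^0|=d,\quad\lambda^n=\lambda^0+n.
\end{equation}
The torus acts on \eqref{eq:product} by the weight
$(|\lambda^a|-|\lambda^{a-1}|)_a$.

By Proposition \ref{prop:onestep}, the module \eqref{eq:product} is free unless
the sets $b(\lambda^a)$ form a path $\gamma\in\cP_r$. In that case it is stably
isomorphic to
\[
 \kk\bigl\langle-nrp(p-1)/2\bigr\rangle[-\ell(\gamma)].
\]
The number $nr(p-1)$ is even unless $p=2$, and for $p=2$ we have
$\kk\langle c\rangle[-1]\cong\kk\langle c+1\rangle$. So by Lemma
\ref{lem:parity} and \eqref{eq:shift}, this module is stably isomorphic to
$\kk\langle-p\,i(\gamma)\rangle$, with $i(\gamma)\in\ZZ$. Thus all the sections
are even, and the assertion follows from Subsection \ref{subsec:pcomplex}.
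\end{proof}

\subsection{The cohomology of $K_1$}

\begin{Theorem}\label{thm:poincare}
The $p$-complex $B$ is even, and $\cH(B)$ lies in loop degrees divisible by $p$.
Hence $H^{\rm odd}(K_1,\kk)=0$ and $H^*(K_1,\kk)=A$. The coefficient of each
$\tau^iq^m$ in $\Pi_r$ is independent of $r$ for large $r$, and
\begin{equation}\label{eq:poincare}
 \sum_{i,m\geq0}\tau^iq^m\ch A^i_m
 =\prod_{m\geq1}(1-q^m)\cdot\lim_{r\to\infty}\Pi_r.
\end{equation}
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:matrixmodel}, $C$ agrees with $N_{pr}^*$ in any bounded
range of bidegrees once $r$ is large. By Proposition \ref{prop:Neven} and Lemma
\ref{lem:parity}, $C$ is therefore even, and both degrees and all $T$-weights of
$\cH(C)$ are divisible by $p$. After division by $p$, the character of $\cH(C)$
is $\lim_r\Pi_r$, up to the substitution $x_a\mapsto x_a^{-1}$.

By Lemma \ref{lem:split}, $B$ is a summand of $C$, so it is even. Moreover
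$\cH(C)=\cH(B)\otimes\cH(C')$, and the second factor has character
$\prod_{m\geq1}(1-q^m)^{-1}$. Now apply Proposition \ref{prop:resolution}. The
substitution $x_a\mapsto x_a^{-1}$ does not affect $\ch A^i_m$, because inverse
transposition is an automorphism of $K_1$ that negates the weights.
\end{proof}

\begin{Remark}
Some condition on $p$ is needed. For $n=p=2$, the functional dual to the root
vector $E_{12}$ gives a nonzero class in $H^1(K_1,\kk)$.
\end{Remark}

\section{The cohomology ring and the small Yangian}\label{sec:ring}

\subsection{Connections with zero $p$-curvature}

Let $\cD$ be the affine scheme
\[
 \cD=\{a(t)\in\fg[[t]]\mid(\partial_t-a(t))^p=0\}.
\]
We grade $\kk[\cD]$ by giving \emph{weight} $m+1$ to the coefficient of $t^m$.

The rule $\delta'X=\partial_tX$ defines a derivation of $\Omega$. It preserves
$B$, where $\delta'Y=\partial_tY$. It commutes with $\delta$, raises the loop
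degree by one, and satisfies $(\delta')^p=0$. Put
\[
 D=\delta+\delta'.
\]
Then $(B,D)$ is a $p$-complex for the \emph{total degree}, which is the sum of
the $s$-degree and the loop degree. Its graded pieces are finite dimensional.
Let $\cV=\ker D/\im D^{p-1}$. This is a commutative ring.

\begin{Proposition}\label{prop:dormant}
The $p$-complex $(B,D)$ is even. The $p$-th power map induces a
$GL_n$-equivariant isomorphism of rings $\kk[\cD]^{(1)}\cong\cV$, which sends
weight $N$ to total degree $pN$. Moreover, $\kk[\cD]$ is a polynomial ring, and
its character is the right hand side of \eqref{eq:KW}.
\end{Proposition}

\begin{proof}
The ring $B$ is a polynomial ring on generators of positive total degree. Let
$\fm$ be its augmentation ideal. Linearizing \eqref{eq:deltaY} shows that
$\fm/\fm^2$ is the graded dual of
\[
 \fg\otimes\bigl(S[t]/\kk[t]\bigr),
\]
with $D$ dual to $\partial_s+\partial_t$. For this operator, both
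$S[t]=S\otimes\kk[t]$ and its submodule $\kk[t]$ are free. Hence the quotient is
free, and so is $\fm/\fm^2$. The character of a space of free generators of
$\fm/\fm^2$ is
\begin{equation}\label{eq:generators}
 \ch\fg\cdot\frac{q+\cdots+q^{p-1}}{1-q}\cdot\frac{1-q}{1-q^p}
 =\ch\fg\cdot\sum_{m\geq1,\ p\nmid m}q^m.
\end{equation}

Lift such generators to homogeneous $T$-weight vectors $v_\alpha\in\fm$. The
elements $D^iv_\alpha$, $0\leq i<p$, give a basis of $\fm/\fm^2$, so they freely
generate the ring $B$. By Lemma \ref{lem:troesch}, $(B,D)$ is even,
$\cV=\kk[v_\alpha^p]$, and $(D^iv_\alpha)^p$ has zero class in $\cV$ for $i>0$.
Let $J$ be the ideal generated by $D(B)$. It is generated by the $D^iv_\alpha$
with $i>0$. So $B/J=\kk[v_\alpha]$, and $f\mapsto f^p$ induces an isomorphism
$(B/J)^{(1)}\cong\cV$. The character of $B/J$ follows from
\eqref{eq:generators}.

It remains to identify $\Spec B/J$ with $\cD$. By \eqref{eq:deltaY}, this scheme
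is defined by $(\partial_s+\partial_t)Y=Y_1Y$. Put $a=Y_1$ and compare the
coefficients of the powers of $s$. The equation becomes
\[
 Y_i=\frac{(-1)^i}{i!}(\partial_t-a)^i(1)\quad(0\leq i<p),\qquad
 (\partial_t-a)^p(1)=0.
\]
The operator $(\partial_t-a)^p$ is linear over power series in $t$, so the last
condition says that it vanishes. For a solution $Y$ in $GL_n$, the series
$\det Y$ satisfies the scalar version of the same equation, with $\tr a$ in
place of $a$. Hence $\det Y=1$ if and only if $\tr a=0$.
\end{proof}

Let $F_i\cV$ be spanned by the classes of those $D$-cocycles all of whose
components have $s$-degree at most $pi$. This is an increasing, exhaustive and
multiplicative filtration. It is compatible with the total degree and with the
action of $GL_n$.

\begin{Theorem}\label{thm:ring}
There is a $GL_n$-equivariant isomorphism of rings $\gr^F\cV\cong A$. It
identifies $A^i_m$ with the part of $F_i\cV/F_{i-1}\cV$ of total degree
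$p(i+m)$.
\end{Theorem}

\begin{proof}
Filter the contraction of $(B,D)$ by the subcomplexes of loop degree at least
$d$. This filtration is finite in each position. The associated graded complex
is the contraction of $(B,\delta)$ with respect to the total degree.

By Theorem \ref{thm:poincare}, $(B,\delta)$ is the direct sum of a free module
and of trivial blocks in bidegrees $(pi,pm)$. A free module is still free after
a shift of the grading. So the cohomology of the associated graded complex is
$\bigoplus A^i_m$, with $A^i_m$ in position $2(i+m)$ and filtration degree $pm$.
Only even positions occur, so the spectral sequence degenerates.

By Proposition \ref{prop:dormant}, the spectral sequence converges to $\cV$. In
total degree $pN$, the condition that the loop degree is at least $p(N-i)$ is
the condition that the $s$-degree is at most $pi$. Hence the induced filtration
is $F$, and we obtain the stated isomorphism. It sends a $D$-cocycle to the
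class of its component of $s$-degree $pi$. So it is equivariant, and it is
multiplicative by Proposition \ref{prop:resolution}.
\end{proof}

Proposition \ref{prop:dormant} and Theorem \ref{thm:ring} prove \eqref{eq:KW}.
They also show that the usual generators do not suffice. Recall the Hochschild
homomorphism $\kk[\fg[[t]]]^{(1)}\to A$. It sends the coefficients of $t^m$ to
$A^1_m$. For a simple group and $p$ larger than the Coxeter number, its analogue
is surjective \cite{FP86,AJ84}.

\begin{Corollary}\label{cor:notgenerated}
For $p>n$, the Hochschild homomorphism is not surjective.
\end{Corollary}

\begin{proof}
Since $p>2$, formula \eqref{eq:KW} shows that the source and the target have the
same dimension in weight $i+m=2$. The loop degree zero part of $A$ is
$H^*(G_1,\kk)$, which is the twisted coordinate ring of the nilpotent cone. So
the nonzero function $\tr a(0)^2$, of weight $2$, lies in the kernel.
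\end{proof}

\subsection{The small Yangian}

The loop filtration on $y$ induces an increasing filtration on its reduced bar
complex. This filtration is exhaustive and bounded below, so its spectral
sequence converges to $\operatorname{Tor}^y_*(\kk,\kk)$. By \eqref{eq:gry}, the
first page is the graded dual of $H^*(K_1,\kk)$. By Theorem \ref{thm:poincare}
it lies in even homological degrees. Hence the spectral sequence degenerates.

The cochain complex that computes $H^*(y,\kk)$ is the full dual of the bar
complex. Filter it by the subcomplexes of cochains that vanish in loop
filtration less than $d$. By duality, each $H^i(y,\kk)$ acquires a complete and
separated decreasing filtration, with
\[
 \gr^dH^i(y,\kk)\cong H^i(K_1,\kk)_d.
\]
The cup product is concatenation of cochains. It respects the filtration, and on
the associated graded complex it is the cup product for $u(\fg[t])$. So these
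isomorphisms are multiplicative. Together with Theorem \ref{thm:poincare},
Proposition \ref{prop:dormant} and Theorem \ref{thm:ring}, this proves:

\begin{Theorem}\label{maintheorem}
Let $\kk$ be an algebraically closed field of characteristic $p\nmid n$, with
$n\geq2$. Let $y$ be the restricted Yangian of $\fsl_n$, and let $K_1$ be the
first Frobenius kernel of $SL_n[[t]]$.
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=0.8cm]
\item The groups $H^i(y,\kk)$ and $H^i(K_1,\kk)$ vanish for all odd $i$.
\item Each $H^{2i}(y,\kk)$ is complete for the loop filtration, and its nonzero
graded pieces are among the $A^i_m$, $m\geq0$. Their characters are given by
\eqref{eq:poincare}.
\item There are isomorphisms of rings
\[
 \gr H^*(y,\kk)\ \cong\ H^*(K_1,\kk)\ \cong\ \gr^F\kk[\cD]^{(1)}.
\]
\item When $A^i_m$ is given weight $i+m$, the character of this ring is the
product \eqref{eq:KW}, which is the character of $L_{-n+n/p}(\fsl_n)$.
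\end{enumerate}
\end{Theorem}

\end{document}
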